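\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\K{K\"ahler}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\tO}{\widetilde O}
\newcommand{\cH}{{\cal H}}

\begin{document}

\begin{center}
{\LARGE\bf Superconformal Attractors\\[4pt] with Many Light Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the predictions of superconformal $\alpha$-attractors require neither an $SU(1,1)$ symmetry nor a truncation to one field. The inflaton multiplet can be replaced by any number of light chiral multiplets, and the disk by any bounded \K\ cone with an analytic, non-degenerate embedding metric. For every $\alpha>0$ and every potential $V=|f|^2$ with holomorphic $f$, almost all solutions which start on a plateau at the boundary of the cone give $n_s\approx1-2/N$, $r\approx12\alpha/N^2$ and $f_{NL}\approx5/(6N)$ at large $N$. We treat the background equations exactly and bound the corrections.

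With two or more multiplets, regularity of the potential is not enough for this. New isocurvature modes grow like $N^\gamma$, and for $\gamma>1$ they generically change the law for $r$ to $N^{-2\gamma}$. Holomorphy of $f$ implies the sharp bound $\gamma\le1/2$ for almost all solutions, and this protects the attractor.
\end{abstract}

\tableofcontents

\section{Introduction}

Planck finds $n_s=0.9649\pm0.0042$, the combination with ACT and DESI gives $n_s=0.9743\pm0.0034$, and BICEP/Keck requires $r<0.036$ \cite{data}. These data are now testing the attractor values
\be
n_s\approx1-\frac2N\,,\qquad r\approx\frac{12\alpha}{N^2}\,,\label{old}
\ee
where $N$ is the number of e-foldings \cite{KLR}. The values can be moved by singular terms in the potential or by a waterfall stage \cite{move}. It is therefore important to know how large the class of theories predicting \rf{old} is.

The superconformal derivation of \rf{old} in Kallosh's lecture \cite{Kallosh} uses one inflaton multiplet on the disk $SU(1,1)/U(1)$ and a superpotential linear in the goldstino multiplet, so that $V=|f|^2$. All scalars but one are stabilized, which requires $\alpha>1/3$. Stabilization for all $\alpha$ was achieved in \cite{CKLR}.

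Less is known when other scalars stay light. The closest result to ours is due to Ach\'ucarro, Kallosh, Linde, Wang and Welling \cite{AKLWW}. They found, in the slow-roll approximation, that \rf{old} holds on the disk with a light axion, for regular potentials rising toward the boundary; see also \cite{Yamada,CRS}. Models with more fields were studied in \cite{KLmulti} and, on ellipsoids in $\mathbb C^n$, in \cite{Nflation}. There \rf{old} is recovered when the motion reduces to a single radial direction.

Here we consider $n$ complex fields with the \K\ potential $-3\alpha\log\Omega(z,\bar z)$. The function $\Omega$ is arbitrary, subject to the regularity conditions of sec.~2.1, and none of the $2n$ real scalars is stabilized. We study {\it plateau solutions}. Traced back in time, these solutions approach the boundary $\Omega=0$ with vanishing kinetic energy, at a place where the potential rises toward the boundary. The observables are defined by the standard $\delta N$ formulas. We write $\tO(N^q)$ for a quantity which is $O(N^{q+\delta})$ for every $\delta>0$, as $N\to\infty$ along a given solution. Our results are the following.

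1. {\it For any regular potential, a plateau solution which starts at a boundary point has an exponent $\gamma$, given by \rf{M} and \rf{gamma}. If $\gamma<1$, its predictions are \rf{old}. If $\gamma>1$, then $r=N^{-2\gamma+o(1)}$ for a generic end of inflation. The second case occurs for an open set of solutions already on the ball in $\mathbb C^2$.}

2. {\it Let $V=|f|^2$ with $f$ holomorphic and not constant. For any $n$, $\Omega$ and $\alpha>0$, the plateau solutions form a set of positive measure, and almost all of them have $0\le\gamma\le1/2$. For these solutions}
\be
r=\frac{12\alpha}{N^2}+\tO(N^{-3})\,,\quad n_s-n_t=1-\frac2N+\tO(N^{-2})\,,\quad f_{NL}=\frac5{6N}+\tO(N^{-2})\,.\label{main}
\ee
{\it The tensor tilt obeys $n_t=o(1/N)$ and $n_t=\tO(N^{2\gamma-2})$, so \rf{old} holds.}

The first result shows that the universality found in \cite{AKLWW} does not extend to several multiplets with general potentials. The second shows that it does extend for potentials of the form used in \cite{Kallosh}. We make no genericity assumption on $f$ or $\Omega$. The value $\gamma=1/2$ is attained, and `almost all' cannot be replaced by `all'.

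\section{Superconformal theory with a general \K\ cone}

The chiral multiplets are the conformon $X^0$, the $n$ multiplets $X^i=X^0z^i$, and the goldstino multiplet $X^0S$. We take
\be
{\cal N}=-|X^0|^2\,\Omega^\alpha(1+x)^{-1/3}\,,\qquad{\cal W}=\Big(\frac{X^0}{\sqrt3}\Big)^3Sf(z)\,,\qquad x\equiv\frac{|S|^2}{\Omega^{3\alpha}}\,.
\ee
In the gauge $X^0=\sqrt3$ this is the supergravity with
\be
K=-a\log\Omega+\log(1+x)\,,\qquad W=Sf(z)\,,\qquad a\equiv3\alpha\,.\label{KW}
\ee

\subsection{The embedding metric at the boundary}

The moduli space is a bounded connected domain $D\subset\mathbb C^n$. The function $\Omega$ is real analytic near the closure $\bar D$, positive in $D$ and zero on $\partial D$. The function $f$ is holomorphic near $\bar D$. Lower indices on functions denote derivatives. We impose two conditions.

(i) The metric $g_{i\bar j}=-\partial_i\partial_{\bar j}\log\Omega$ is positive in $D$.

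(ii) The embedding metric of $-|X^0|^2\Omega$ is invertible also on $\partial D$. In the coordinates $(X^0,z^i)$, at $X^0=1$, this metric is
\be
{\cal G}_{I\bar J}=-\begin{pmatrix}\Omega&\Omega_{\bar j}\\ \Omega_i&\Omega_{i\bar j}\end{pmatrix}.
\ee

Both conditions hold, for example, whenever $-\Omega_{i\bar j}$ is positive on $\bar D$ and $d\Omega\ne0$ on $\partial D$.

By (i) and (ii), the entries ${\cal G}^{i\bar j}\equiv P^{i\bar j}$, ${\cal G}^{i\bar0}\equiv-\xi^i$ and ${\cal G}^{0\bar0}\equiv\kappa$ of the inverse are analytic on $\bar D$. Block inversion gives
\be
g^{i\bar j}=\Omega P^{i\bar j},\quad\Omega_iP^{i\bar j}=\Omega\bar\xi^{\bar j},\quad\Omega_i\xi^i=1+\kappa\Omega,\quad\xi^i\Omega_k-P^{i\bar j}\Omega_{k\bar j}=\delta^i_k\,.\label{inv}
\ee
In particular $d\Omega\neq0$ on $\partial D$. Let $L(w)=-\Omega_{i\bar j}w^i\bar w^{\bar j}$, and at a boundary point let $\cH=\{w:\Omega_iw^i=0\}$. This is a complex subspace of dimension $n-1$, tangent to $\partial D$. By \rf{inv}, on $\partial D$ the matrix $P\ge0$ has image $\cH$ and inverts $L$ there. Thus $L$ is positive on $\cH$, which means that $D$ is strictly pseudoconvex. This geometry is well known in complex analysis \cite{geom}.

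Near the boundary we use the real coordinates $\phi^A=(s,y)$, where $s=-\log\Omega$ and $y$ is an analytic projection to $\partial D$. For the kinetic term $-\frac12G_{AB}\partial\phi^A\partial\phi^B$ and a real function $F$ one has $G^{AB}F_AF_B=\frac2a\Omega P^{i\bar j}F_iF_{\bar j}$. Then \rf{inv} gives
\be
G^{AB}=\frac2a\,\delta^A_s\delta^B_s+\Omega\,\hat G^{AB}(y,\Omega)\,,\label{G}
\ee
with $\hat G$ regular at $\Omega=0$. Differentiating $g_{j\bar l}=-\Omega_{j\bar l}/\Omega+\Omega_j\Omega_{\bar l}/\Omega^2$ and using \rf{inv}, we also find
\be
\Gamma^i_{jk}=-\frac{\delta^i_j\Omega_k+\delta^i_k\Omega_j}{\Omega}+\hat\Gamma^i_{jk}\,,\qquad\hat\Gamma^i_{jk}=\xi^i\Omega_{jk}-P^{i\bar l}\Omega_{jk\bar l}\,.\label{Gam}
\ee
The regular part obeys $\Omega_i\hat\Gamma^i_{jk}=\Omega_{jk}-\Omega T_{jk}$, where $T_{jk}=\bar\xi^{\bar l}\Omega_{jk\bar l}-\kappa\Omega_{jk}$.

\subsection{Stabilization of the sgoldstino}

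In \rf{KW} we combined the stabilizer field of \cite{Rube}, its logarithmic \K\ potential from \cite{PT}, and a field-dependent goldstino metric as in \cite{D3,Yamada}. The potential can be computed exactly. With $t=\log x$, the metric is
\be
\frac{1+2x}{1+x}\,a\,g_{i\bar j}dz^id\bar z^{\bar j}+\frac{x}{(1+x)^2}|\partial t|^2\,,
\ee
which is positive for all $S$. Since $K+\log|W|^2=t+\log(1+x)+\log|f|^2$, we get
\be
V=(1+x)(1+x+4x^2)|f|^2+\frac{x(1+x)^2}{a(1+2x)}\,g^{i\bar j}f_i\bar f_{\bar j}\,.
\ee
Near $S=0$, $x$ is the squared modulus of the canonical sgoldstino. {\it For every $z$ and every $\alpha$, $S=0$ is a global minimum, with $m_S^2\ge2V$ and $V=|f|^2$.} The symmetry $S\to e^{i\theta}S$ decouples the linear perturbations of $S$, and we set $S=0$ from now on.

\section{Inflation near the boundary of the moduli space}

In this section and the next, $V$ is any potential which is analytic near $\bar D$. We work where $V>0$ and put $U=\log V$. By \rf{G} and \rf{Gam}, the norms of $\nabla U$ and $\nabla\nabla U$ are $O(\sqrt\Omega)$. Thus all $2n$ scalars are light near the boundary.

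\subsection{Exact equations in regular variables}

A prime denotes $d/dN$, with $N$ increasing toward the past. In a flat Friedmann universe
\be
z''^i+\Gamma^i_{jk}z'^jz'^k=(3-\epsilon)\Big(z'^i-\frac\Omega aY^i\Big),\quad\epsilon=a\,g_{i\bar j}z'^i\bar z'^{\bar j}=\frac{H'}H,\quad H^2=\frac V{3-\epsilon}\,.\label{eom}
\ee
We use the notation
\be
Y^i=P^{i\bar j}U_{\bar j}\,,\qquad\lambda=\xi^iU_i\,,\qquad b=-2\,{\rm Re}\,\lambda\,.
\ee
One has $G^{sB}U_B=\Omega b/a$, so $b>0$ means that the potential rises toward the boundary. From \rf{inv},
\be
\Omega_iY^i=\Omega\bar\lambda\,,\qquad U_k=\lambda\Omega_k-\Omega_{k\bar j}\bar Y^{\bar j}\,.\label{dU}
\ee
On the boundary, therefore, $Y\in\cH$ and $U_kY^k=L(Y)$.

We rescale the velocity by setting $z'^i=\Omega v^i/a$ and $\Omega_iv^i=\Omega u$. Then
\be
\Omega'=\frac{\Omega^2}a(u+\bar u)\,,\qquad\epsilon=\frac\Omega a\big(L(v)+\Omega|u|^2\big)\,.\label{eps}
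\ee
Inserting \rf{Gam} in \rf{eom}, and then differentiating $\Omega_iv^i=\Omega u$, we obtain
\begin{align}
v'^i&=(3-\epsilon)(v^i-Y^i)+\frac\Omega a\Big[(u-\bar u)v^i-\hat\Gamma^i_{jk}v^jv^k\Big]\,,\label{v}\\
u'&=(3-\epsilon)(u-\bar\lambda)-\frac{L(v)}a+\frac\Omega a\Big[T_{jk}v^jv^k-2|u|^2\Big]\,.\label{u}
\end{align}
The constraint $\Omega_iv^i=\Omega u$ defines a smooth phase space, since $d\Omega\ne0$. {\it On this space the exact equations are regular at $\Omega=0$.} Over each boundary point they have the equilibrium
\be
v=Y\,,\qquad u=u_0\equiv\bar\lambda+\frac{L(Y)}{3a}\,,\label{eq}
\ee
at which all eigenvalues in the $(v,u)$ directions are equal to 3.

Put $\Omega=\Omega_0\rho$ with $|\rho|\le1$ and $\Omega_0$ a small constant, and let $y$ range over a compact set where $V>0$. Then $y'$ and $\rho'$ are $O(\Omega_0)$, and Fenichel's theorem on slow and fast variables applies \cite{Fenichel}. It gives a locally invariant $C^4$ graph $v(y,\Omega)$, $u(y,\Omega)$, which reduces to \rf{eq} at $\Omega=0$. This {\it slow manifold} attracts nearby solutions exponentially as the universe expands. It contains every solution which stays close to it for all large $N$.

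Let a dot denote $d/d\tau$, where $d\tau=\Omega\,dN/a$. The exact motion on the slow manifold is
\be
\dot\phi^A=Z^A(y,\Omega)\,,\qquad Z^y=Y+O(\Omega)\,,\qquad Z^s\equiv\beta=b-\frac{2L(Y)}{3a}+O(\Omega)\,.\label{flow}
\ee
Here $Y$ is viewed as a real vector field on $\partial D$, and $\dot\Omega=-\beta\Omega$. The term with $L(Y)$ is a centrifugal force, which the gradient flow would miss. For two real fields and $\alpha=1$ it agrees with eq.~(3.12) of \cite{KLmulti}.

\subsection{Plateau solutions}

A {\it plateau solution} is a solution of \rf{eom} with $\Omega\to0$ and $\epsilon\to0$ as $N\to\infty$, such that $b>0$ at all of its limit points. Since $H$ grows with $N$ and $V$ is bounded, $U$ tends to a finite limit $U_\infty$.

{\it Every plateau solution lies on the slow manifold at large $N$.} To see this, note that $|s'|=O(\sqrt\epsilon)$ by \rf{G}, so $1/\Omega$ grows more slowly than any exponential of $N$. Since $P$ is bounded, $\Omega|v|^2=O(\epsilon)\to0$, and then \rf{eps} gives $\Omega u\to0$. Hence $v$ and $u$ also grow more slowly than any exponential, and $z'\to0$. Eq.~\rf{v} now implies
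\be
|v-Y|'\ge2|v-Y|-o(1)\,.
\ee
If $|v-Y|$ did not tend to zero, it would grow exponentially. So $v-Y\to0$. With this, \rf{u} gives the same inequality for $|u-u_0|$, and $u-u_0\to0$. The solution thus stays close to \rf{eq}, as required.

The words `measure' and `almost all' will refer to Lebesgue measure for the initial point $z$ on the slow manifold.

Since $\beta$ is bounded and $s\to\infty$, we have $\tau\to\infty$. The limit set of the solution is then invariant under the flow of $Y$, and $U=U_\infty$ on it. Along this flow $\dot U=2L(Y)$. Therefore {\it $Y=0$ on the limit set}, and $\beta=b>0$ there. In particular, $\Omega$ decays exponentially in $\tau$.

\subsection{Fixed points and their exponents}

Let $p\in\partial D$ have $Y(p)=0$ and $b>0$, and let $\lambda$ and $b$ now denote the values at $p$. On the boundary we may write $Y^i=P^{i\bar j}(U_{\bar j}-\bar\lambda\Omega_{\bar j})$. The bracket vanishes at $p$ by \rf{dU}. The linearization $M$ of $Y$ at $p$ is therefore found by differentiating only the bracket, and its image lies in $\cH$.

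So $M$ has one zero eigenvalue transverse to $\cH$. On $\cH$, in a basis with $L(w)=|w|^2$, it is the real-linear map
\be
(Mw)_j=\bar\lambda\,w_j+U_{k\bar j}\,w_k+\bar B_{jk}\,\bar w_k\,,\qquad B_{jk}=U_{jk}-\lambda\,\Omega_{jk}\,.\label{M}
\ee
We write its $2n-2$ eigenvalues as
\be
-b\Big(\frac12+\gamma_\ell\Big)\,,\qquad\text{and set}\quad\gamma=\max_\ell\,{\rm Re}\,\gamma_\ell\,.\label{gamma}
\ee
For $n=1$ there are no such eigenvalues, and we put $\gamma=0$.

On a solution which tends to $p$ we have $\dot N=ae^s$ and $\dot s\to b$, so that
\be
N\Omega\to a/b\,,\qquad N=e^{b\tau+o(\tau)}\,.\label{Ntau}
\ee
The canonical perturbations along $\cH$ are proportional to $w/\sqrt\Omega$. Thus $N^{\gamma_\ell}$ is the factor by which they grow after horizon exit. These modes are absent on the disk.

\section{The observables}

\subsection{The $\delta N$ expansion}

We use the standard expressions for light fields \cite{dN}, at lowest order in the slow-roll corrections at horizon exit:
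\be
P_\zeta=\frac{H^2}{4\pi^2}Q\,,\qquad Q=G^{AB}N_AN_B\,,\qquad r=\frac8Q\,,\qquad f_{NL}=\frac5{12}\frac{G^{AB}N_AQ_B}{Q^2}\,.\label{dN}
\ee
Here $f_{NL}$ is the local non-Gaussianity generated outside the horizon. Since $d\log k/dN=-(1-\epsilon)$, the tilts are
\be
n_t=-\frac{2\epsilon}{1-\epsilon}\,,\qquad n_s-1=n_t-\frac{(\log Q)'}{1-\epsilon}\,.\label{tilts}
\ee

Consider a plateau solution which tends to a point $p$. We assume that inflation ends on it and on its neighbors, and that the remaining expansion $N(s,y)$ is a $C^3$ function on the slow manifold near the solution. We will use only the identity
\be
Z^AN_A=a\,e^s\,.\label{HJ}
\ee
The values of $N$ on a hypersurface $\Sigma$ transverse to the solution are left arbitrary. They encode all later evolution, including turns and violations of slow roll.

We need one elementary estimate. {\it Let $\dot\chi=A(\tau)\chi+j$, where $A(\tau)$ tends to a matrix whose eigenvalues have real parts at most $bq$, and $j=\tO(N^q)$. Then $\chi=\tO(N^q)$.} Indeed, for each $\delta>0$ there is a norm in which $d|\chi|/d\tau\le b(q+\delta)|\chi|+|j|$ at large $\tau$. One integrates this and uses \rf{Ntau}.

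Differentiating \rf{HJ} gives
\be
\dot N_A=-(\partial_AZ^B)N_B+a\,e^s\delta^s_A\,.\label{NA}
\ee
Since $\partial_s=-\Omega\,\partial_\Omega$, every $s$-derivative of $Z$ is $O(\Omega)=O(1/N)$. The limit of the matrix in \rf{NA} is then block triangular, with eigenvalues $0$, $0$ and $b(\frac12+\gamma_\ell)$. Hence
\be
N_A=\tO(N^m)\,,\qquad m\equiv\max\Big(1,\frac12+\gamma\Big)\,.
\ee
The radial derivative can be found more precisely. By \rf{HJ} and \rf{NA}, the function $\psi=\partial_sN-N$ obeys
\be
Z^A\psi_A=-(\partial_sZ^B)N_B\,.\label{psi}
\ee
So both $\dot\psi$ and $\psi$ are $\tO(N^{m-1})$. From \rf{G} we now get
\begin{align}
Q&=\frac2a(N+\psi)^2+\Omega\,\hat G^{AB}N_AN_B=\frac2aN^2+\tO(N^{2m-1})\,,\label{Q}\\
Q'&=\frac4aN+\tO(N^{2m-2})\,.\label{Qp}
\end{align}
To obtain \rf{Qp} we differentiated the exact expression for $Q$ with respect to $\tau$, used $\dot N_A=\tO(N^m)$, and divided by $\dot N\sim bN$.

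\subsection{The attractor regime, $\gamma<1$}

For $\gamma<1$ we have $2m-1<2$, and the first terms in \rf{Q} and \rf{Qp} dominate. Since $v\to Y(p)=0$, eq.~\rf{eps} gives $\epsilon=o(1/N)$. Therefore $n_t=o(1/N)$ and
\be
r=\frac{12\alpha}{N^2}+\tO(N^{2m-5})\,,\qquad n_s-n_t=1-\frac2N+\tO(N^{2m-4})\,.\label{univ}
\ee

For $\gamma\le1/2$, where $m=1$, we also compute $f_{NL}$. Differentiating \rf{NA} again gives a linear system for $N_{AB}$. Its source is $\tO(N)$. Its limiting eigenvalues are sums of pairs of those in \rf{NA}, with real parts at most $2b$. Thus $N_{AB}=\tO(N^2)$. Next, \rf{psi} gives
\be
\dot\psi_A=-(\partial_AZ^B)\psi_B-(\partial_A\partial_sZ^B)N_B-(\partial_sZ^B)N_{AB}\,.\label{psiA}
\ee
The last two terms are $\tO(N)$. Hence $\psi_A$ and $N_{sA}=\psi_A+N_A$ are $\tO(N)$.

For $A=s$, each term on the right of \rf{psiA} is now $\Omega$ times $\tO(N)$. So $\psi_s=\tO(1)$ and $N_{ss}=N+\tO(1)$. Using \rf{G} we find
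\begin{align}
G^{sB}N_B&=\frac2aN+\tO(1)\,,&Q_s&=\frac4aN^2+\tO(N)\,,\nonumber\\
G^{yB}N_B&=\tO(1)\,,&Q_y&=\tO(N^2)\,.
\end{align}
Inserting this in \rf{dN} gives
\be
f_{NL}=\frac5{6N}+\tO(N^{-2})\,.\label{fnl}
\ee

\subsection{The anomalous regime, $\gamma>1$}

Replace $ae^s$ in \rf{NA} by $Z^BN_B$. The system becomes homogeneous, with limiting eigenvalues $b$, $0$ and $b(\frac12+\gamma_\ell)$. For $\gamma>1$ the largest real part is $bm>b$. Let ${\cal E}$ be the sum of the generalized eigenspaces with this real part.

We use Perron's theorem for linear systems with a convergent matrix \cite{Hartman}. The solutions with growth rate below $bm$ form a proper linear subspace. Every other solution has rate exactly $bm$, and its direction approaches ${\cal E}$.

At the point where our solution crosses $\Sigma$, the gradient $N_A$ can be any point of the affine hyperplane \rf{HJ}. This hyperplane misses the origin, so it is not contained in a proper linear subspace. The growth rate is therefore $bm$ unless $N_A$ lies in a smaller affine subspace. A {\it generic end of inflation} is one which avoids this subspace.

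The $s$-row of the limiting matrix is $(b,0)$, so covectors in ${\cal E}$ have no $s$-component. On such covectors the matrix acts as $-M^T$. A nonzero covector in ${\cal E}$ cannot vanish on $\cH$, because it would then be annihilated by $M^T$. At $p$, on covectors without an $s$-component, $\hat G$ is $\frac2aP$, so it is positive on ${\cal E}$. The term with $\hat G$ in \rf{Q} is then $N^{2m-1+o(1)}$, and it dominates:
\be
r=N^{-2\gamma+o(1)}\,.\label{anom}
\ee

\section{Holomorphic models, $V=|f|^2$}

We return to the models \rf{KW} with non-constant $f$. Locally $\log f=\frac12U+i\vartheta$, and $U_k=\partial_k\log f$. On the boundary $Y^k\partial_k\log f=L(Y)$ is real. Thus the flow of $Y$ conserves the phase $\vartheta$. Below, $U(y)$ and $\vartheta(y)$ denote boundary values, and $c_i$, $C$ are positive constants.

\subsection{Existence and convergence of plateau solutions}

Consider a compact region near the boundary where $\beta\ge\beta_0>0$. For a constant $U_*$ and a sufficiently large $c_0$, eq.~\rf{flow} gives
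\be
E\equiv U_*-U(y)+c_0\Omega\,,\qquad\dot E=-2L(Y)+O(\Omega)-c_0\beta\Omega\le-c_1\big(|Y|^2+\Omega\big)\,.\label{E}
\ee

{\it Existence.} Let $U_*$ be the maximum of $U$ on $\bar D$. It is attained only on $\partial D$. At such points $Y=0$, and $b>0$ by Hopf's lemma for the harmonic function $U$. So \rf{E} holds near the set of these points. For small $\eta$ the set $\{E<\eta,\ \Omega>0\}$ is contained in this neighborhood, and it is invariant for increasing $\tau$. In it $\Omega\to0$, $N\to\infty$ and $\epsilon\to0$. Thus {\it a non-empty open set of initial points gives plateau solutions.}

{\it Convergence.} Now take any plateau solution and put $U_*=U_\infty$. By sec.~3.2, \rf{E} holds at large $\tau$ and $E\to0$, so $E>0$. Also $\dot\vartheta=O(\Omega)$ and $\dot\Omega\le-\beta_0\Omega$, which implies $\vartheta(y)=\vartheta_\infty+O(\Omega)$.

Let $p$ be a limit point. For a real vector $e$ tangent to $\partial D$ one has $\Omega_ke^k=i\theta(e)$, with $\theta$ a nonzero real one-form. Eq.~\rf{dU} gives
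\be
\tfrac12dU(e)+i\,d\vartheta(e)=i\lambda\,\theta(e)+O(|Y||e|)\,.
\ee
Near $p$ we have ${\rm Re}\,\lambda\ne0$, and this has two consequences. First, ${\cal M}=\{\vartheta=\vartheta_\infty\}$ is an analytic hypersurface in $\partial D$ near $p$. Second, if $e$ is tangent to ${\cal M}$, then $\theta(e)$ and hence $dU(e)$ are $O(|Y||e|)$.

The \L ojasiewicz inequality \cite{Loj} states that an analytic function $F$ obeys $|F-F(p)|^\nu\le C|dF|$ near $p$, for some $\frac12\le\nu<1$. We apply it to $U$ on ${\cal M}$. Since $y(\tau)$ is within $O(\Omega)$ of ${\cal M}$, we get $E^\nu\le C(|Y|+\sqrt\Omega)$ whenever $y(\tau)$ is near $p$. With \rf{E},
\be
-\frac d{d\tau}E^{1-\nu}\ge c_2\big(|Y|+\sqrt\Omega\big)\ge c_3|\dot y|\,.
\ee
The length of the path near $p$ after the time $\tau$ is thus at most $E^{1-\nu}(\tau)/c_3$, which tends to zero. A solution which comes close enough to $p$ at a late time cannot leave again. Therefore {\it every plateau solution tends to a single fixed point}, and sec.~4 applies to it.

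\subsection{The bound $\gamma\le1/2$}

For holomorphic $f$ we have $U_{k\bar j}=0$ in \rf{M}. A unitary change of basis makes the symmetric matrix $B$ diagonal, with entries $\sigma_j\ge0$. On each pair $(w_j,\bar w_j)$ the map $M$ is then
\be
\begin{pmatrix}\bar\lambda&\sigma_j\\ \sigma_j&\lambda\end{pmatrix},\qquad\text{so that}\qquad\gamma_{j,\pm}=\pm\frac1b\sqrt{\sigma_j^2-({\rm Im}\,\lambda)^2}\,.\label{pair}
\ee
{\it The exponents come in opposite pairs.} In particular $\gamma\ge0$. If $\gamma>1/2$, the partner exponent $-\gamma$ gives $M$ the positive eigenvalue $b(\gamma-\frac12)$. The fixed point is then unstable for increasing $\tau$.

The solutions which tend to unstable fixed points have measure zero, even if these points are not isolated. The argument is the one used for gradient descent in \cite{saddle}. By the center-stable manifold theorem \cite{Shub}, each such fixed point of the flow in $(y,\Omega)$ has a neighborhood with the following property: all orbits which never leave it lie on one $C^1$ submanifold of positive codimension. Countably many of these neighborhoods cover all unstable fixed points. A solution which tends to one of these points lies, at all large integer values of $\tau$, on one of countably many submanifolds. The flow is a local diffeomorphism, so the initial points of such solutions belong to a countable union of null sets.

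Hence $\gamma\le1/2$ for almost all plateau solutions. Eqs.~\rf{univ} with $m=1$ and \rf{fnl} now give \rf{main}.

It remains to bound $n_t$. In a local frame of $\cH$, the components of $Y$ along the solution obey $\dot Y=(M+o(1))Y+O(\Omega)$. By \rf{pair}, the eigenvalues of $M$ on $\cH$ have real parts at most $b(\gamma-\frac12)$. The estimate of sec.~4.1 gives $Y=\tO(N^{\gamma-1/2})$. Since $v=Y+O(\Omega)$, eqs.~\rf{eps} and \rf{tilts} give $n_t=\tO(N^{2\gamma-2})$. This completes the derivation of our second result.

\subsection{Examples on the ball}

For $\Omega=1-|z_1|^2-|z_2|^2$ one has $\xi^i=-z^i$, $\lambda=-z^iU_i$ and $\Omega_{jk}=0$.

{\it A holomorphic model.} Take $f=z_1+\mu z_2^2$ with $\mu>0$. The fixed points are those where $\partial f$ is proportional to $\bar z$. They include the circle $z_2=0$, where $\lambda=-1$, $\sigma=2\mu$ and $\gamma=\mu$. For $\mu>1/2$ there is also the circle $|z_1|=1/(2\mu)$, $\arg z_1=2\arg z_2$. There $\lambda=-2\mu/|f|$ and $\sigma=1/(2\mu|f|)$, so $\gamma=1/(8\mu^2)$. Three regimes should be distinguished.
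\begin{itemize}
\item For $\mu\le1/2$ all plateau solutions start on the first circle and have $\gamma=\mu$. The bound $\gamma\le1/2$ is attained at $\mu=1/2$.
\item For $\mu>1/2$ almost all of them start on the second circle, and $\gamma$ decreases again.
\item For $\mu>1$ the exceptional solutions with $z_2=0$ have $\gamma>1$. For a generic end of inflation they obey \rf{anom}, so \rf{main} cannot hold for all solutions.
\end{itemize}

{\it A non-holomorphic model.} Take
\be
V=|z_1|^2e^{-2\mu|z_2|^2}\,,\qquad\mu>0\,.\label{counter}
\ee
On the circle $z_2=0$ we have $\lambda=-1$, $b=2$, $B=0$ and $U_{2\bar2}=-2\mu$. Thus $M=-(1+2\mu)$ on $\cH$, and both exponents are equal to $\mu$. For increasing $\tau$ this circle of fixed points attracts exponentially in all transverse directions. So an open set of solutions tends to its points, and all of them have $\gamma=\mu$.

For $\mu>1$ and a generic end of inflation these solutions give $r=N^{-2\mu+o(1)}$, although the potential is regular and rises toward the boundary along them. This completes the derivation of our first result.

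The potential \rf{counter} follows from \rf{KW} with $f=z_1$ if $x$ is multiplied by $e^{2\mu|z_2|^2}$. Thus the attractor is protected by the form $V=|f|^2$, and not by supersymmetry alone.

\section{Discussion}

The attractor values \rf{old} follow from two properties of the superconformal theory. A non-degenerate embedding metric fixes the radial part of \rf{G}, whatever the shape and dimension of the \K\ cone. Holomorphy of $f$ pairs the isocurvature exponents. A mode which grows fast enough to compete with the inflaton then has a partner which makes the whole solution exceptional. As a result, almost all plateau solutions have
\be
r\approx3\alpha\,(1-n_s+n_t)^2\,,
\ee
with relative error $\tO(1/N)$. Only the sgoldstino has to be heavy, and no lower bound on $\alpha$ is needed.

These are large-$N$ statements for a fixed solution, and the constants in the error terms depend on that solution. We do not claim that every solution is in the asymptotic regime at $N\approx55$. A long final stage of motion along the boundary, of the kind studied in \cite{CRS}, can postpone it. We also did not treat the borderline case $\gamma=1$, plateaus with $b=0$, or moduli spaces with corners, such as products of disks. For $n\ge2$ the vacuum $f=0$ has flat directions, and a complete model must describe their fate after inflation.

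The results also have a consequence for attempts to raise $n_s$ by adding light fields. For a solution starting at any fixed point with $b>0$ and $\gamma\ne1$, and for a generic end of inflation, $P_\zeta$ grows either like $N^2$ or faster. In the large-$N$ regime, the light multiplets of a regular theory on a smooth \K\ cone can therefore make the spectrum redder than \rf{old} on average, but not bluer.

\end{document}
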